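\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathcal{G}}

\title{Dissimilarity vectors of trees from products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Iriarte Giraldo's theorem that the
$m$-dissimilarity vector of a phylogenetic $n$-tree is a point of the tropical
Grassmannian $\G_{m,n}$. We multiply matrices along the paths of the tree, and
the only determinant we have to evaluate is that of a diagonal matrix.
\end{abstract}

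\section{Introduction.}

The subject of this note is a link between weighted trees and tropical geometry.
A weighted tree with $n$ leaves assigns to each set of $m$ leaves the weight of
the subtree they span, and these numbers form its $m$-dissimilarity vector. For
$m=2$, Speyer and Sturmfels~\cite{SS} used these vectors to identify the space of
trees with the tropical Grassmannian $\G_{2,n}$, up to its lineality space.
Pachter and Speyer asked what remains true for larger $m$.

\begin{question}[Pachter and Speyer~\cite{PS}, Problem 3]
Is every $m$-dissimilarity vector a point of $\G_{m,n}$?
\end{question}

After work of Bocci and Cools~\cite{BC} and Cools~\cite{Cools} on $m\leq 5$,
Iriarte Giraldo showed that the answer is yes.

\begin{theorem}[Iriarte Giraldo~\cite{Iriarte}]\label{th:main}
Let $2\leq m\leq n$. For every phylogenetic $n$-tree $T$, the $m$-dissimilarity
vector $D(m,T)$ belongs to $\G_{m,n}$.
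\end{theorem}

We know of two earlier proofs. The first begins with Cools's reduction of the
theorem to a conjecture on a determinant attached to an ultrametric tree. That
conjecture is settled in~\cite{Iriarte} by matching internal nodes with leaves,
performing column operations along the matching, and proving an identity for the
heights of the nodes. The second, due to Manon~\cite{Manon}, constructs tropical
points from filtrations of branching algebras in the representation theory of
$SL_m(\mathbb{C})$. In related work, Hirai and Yabe~\cite{HY} study dissimilarity
vectors as valuated matroids, by way of the principal minors of the matrix
$(t^{d_{ij}})$.

Our proof places a copy of $\diag(z,1,\dots,1,z^{-1})$, in general position, on
each edge, and multiplies these matrices from the root to each leaf. Since $z$
appears in only one diagonal entry, each edge contributes at most once to a
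maximal minor. Taking all the matrices diagonal shows that this bound is reached.
The argument applies to the tree as given, binary or not. It needs no
ultrametrics, column reductions or representation theory, and it quotes no result
from the papers above.

The choice of diagonal matrix comes from Manon's proof. He puts on each edge a
multiple of the functional that equals $1$ on all fundamental weights of $SL_m$,
and $\diag(z,1,\dots,1,z^{-1})$ is the corresponding one-parameter subgroup. Our
contribution is to replace his filtrations by a concrete matrix whose minors are
controlled by the elementary Proposition~\ref{pr:main}.

\section{Definitions.}

Throughout, $2\leq m\leq n$ and $\sigma$ denotes an $m$-subset of
$\{1,\dots,n\}$. For an $m\times n$ matrix $X$, we write $X_\sigma$ for the square
submatrix with columns indexed by $\sigma$.

\subsection{The Tropical Grassmannian.}

Let $\mathbb{K}=\mathbb{C}\{\{t\}\}$ be the field of Puiseux series, and let
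$\val(c)$ be the least exponent of $t$ in a nonzero series $c$. The Pl\"ucker
ideal $I_{m,n}$ consists of the polynomials over $\mathbb{K}$, in variables
$p_\sigma$, that vanish at $(\det X_\sigma)_\sigma$ for every
$X\in\mathbb{K}^{m\times n}$.

\begin{definition}
The \emph{tropical Grassmannian} $\G_{m,n}$ is the set of
$y\in\mathbb{R}^{\binom{n}{m}}$ such that, for every nonzero
$f=\sum c_\alpha p^\alpha\in I_{m,n}$, the maximum of
$-\val(c_\alpha)+\alpha\cdot y$ over the terms of $f$ is attained at least twice.
\end{definition}

Each $f$ imposes a closed condition, so $\G_{m,n}$ is closed. Moreover, if all
maximal minors of $X\in\mathbb{K}^{m\times n}$ are nonzero, then
\begin{equation}\label{eq:point}
(-\val\det X_\sigma)_\sigma\in\G_{m,n},
\end{equation}
because a vanishing sum of nonzero series cannot have a unique summand of least
valuation.

We follow the maximum convention of~\cite{PS,Cools,Manon}. The minimum
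convention, used in~\cite{Iriarte}, replaces $\G_{m,n}$ by its negative. The
theorem must then be read as a statement about $-D(m,T)$, in agreement with the
valuation computed there.

\subsection{Phylogenetic Trees.}

\begin{definition}
A \emph{phylogenetic $n$-tree} is a finite tree $T$ with leaves $1,\dots,n$ and a
real weight $w(e)>0$ on each edge $e$. Let $E_\sigma$ be the edge set of the
smallest subtree containing $\sigma$. The \emph{$m$-dissimilarity vector}
$D(m,T)$ has coordinates $d_\sigma=\sum_{e\in E_\sigma}w(e)$.
\end{definition}

Choose any node $r$ of $T$ as a root, and let $L_e$ be the set of leaves whose
path from $r$ uses the edge $e$. Deleting $e$ separates $L_e$ from the other
leaves, so
\begin{equation}\label{eq:split}
e\in E_\sigma
\quad\Longleftrightarrow\quad
\sigma\cap L_e\neq\emptyset\ \text{ and }\ \sigma\setminus L_e\neq\emptyset.
\end{equation}

\subsection{Path Products.}

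Take a vector $u_i\in\mathbb{C}^m$ for each leaf $i$. For each edge $e$, take a
variable $z_e$ and a matrix $A_e\in\mathbb{C}^{m\times m}$, and put
\[
g_e=A_e\,\diag(z_e,1,\dots,1,z_e^{-1})\,A_e^{\mathsf T}.
\]
Note that $\det g_e=(\det A_e)^2$ does not involve $z_e$. If $e_1,\dots,e_l$ are
the edges of the path from $r$ to the leaf $i$, in that order, put
\[
x_i=g_{e_1}g_{e_2}\cdots g_{e_l}\,u_i.
\]
Let $X$ be the $m\times n$ matrix with columns $x_1,\dots,x_n$. Its minors
$P_\sigma=\det X_\sigma$ are Laurent polynomials in the variables $z_e$.

\section{Main Result.}

The theorem will follow once we know the leading monomial of each $P_\sigma$.

\begin{proposition}\label{pr:main}
The $A_e$ and $u_i$ can be chosen so that, for every $\sigma$:
\begin{enumerate}
\item[(a)] in each monomial of $P_\sigma$, the exponent of $z_e$ is at most $1$
if $e\in E_\sigma$, and is $0$ if $e\notin E_\sigma$;
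\item[(b)] the monomial $z^\sigma:=\prod_{e\in E_\sigma}z_e$ has nonzero
coefficient in $P_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This holds for every choice. Fix $e$, and let $h$ be the product of the
matrices on the edges that precede $e$ on the way from $r$. For $i\in L_e$ we
have $x_i=hg_ey_i$, where $h$ and $y_i$ do not involve $z_e$. For $i\notin L_e$,
the column $x_i$ does not involve $z_e$.

The only positive power of $z_e$ in $g_e$ is the term $z_e\,aa^{\mathsf T}$,
where $a$ is the first column of $A_e$. Hence every column has the form
\[
x_i=z_e\lambda_i\,ha+x_i',
\]
where the scalar $\lambda_i$ does not involve $z_e$ and the vector $x_i'$
contains no positive power of $z_e$. Expand $P_\sigma$ by multilinearity in the
columns. The terms that use the vector $ha$ more than once vanish, so every
exponent of $z_e$ is at most $1$.

If $e\notin E_\sigma$, then by~\eqref{eq:split} either $\sigma$ misses $L_e$, and
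no column of $X_\sigma$ involves $z_e$, or $\sigma\subseteq L_e$, and
$P_\sigma=\det h\cdot\det g_e\cdot\det(y_i)_{i\in\sigma}$. In both cases
$P_\sigma$ does not involve $z_e$.

(b) The coefficient of $z^\sigma$ in $P_\sigma$ is a polynomial in the entries of
the $A_e$ and $u_i$. Finitely many nonzero complex polynomials are simultaneously
nonzero at some point, so it suffices to find a suitable choice for each $\sigma$
separately.

Relabel the leaves so that $\sigma=\{1,\dots,m\}$, and let $u_1,\dots,u_m$ be the
standard basis. For each $e\in E_\sigma$, use~\eqref{eq:split} to pick
$i\in\sigma\cap L_e$ and $j\in\sigma\setminus L_e$, and let $A_e$ be a
permutation matrix with first column $u_i$ and last column $u_j$. Then $g_e$ is
diagonal, with $z_e$ in position $i$, with $z_e^{-1}$ in position $j$, and with
ones elsewhere. For $e\notin E_\sigma$, let $A_e$ be the identity. Now every
$g_e$ is diagonal, so $X_\sigma$ is diagonal and
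\[
P_\sigma=\prod_e\ \prod_{k\in\sigma\cap L_e}(g_e)_{kk}.
\]
The factor indexed by $e$ is $z_e$ if $e\in E_\sigma$. Otherwise it is either an
empty product or $\det g_e=1$. Thus $P_\sigma=z^\sigma$ for this choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that the weights are rational. Take $X$ as in
Proposition~\ref{pr:main} and substitute $z_e=t^{-w(e)}$ to obtain a matrix over
$\mathbb{K}$. The monomial $z^\sigma$ becomes $t^{-d_\sigma}$. By (a) and the
positivity of the weights, every other monomial of $P_\sigma$ becomes a strictly
higher power of $t$. By (b), therefore, $-\val\det X_\sigma=d_\sigma$ for all
$\sigma$, and~\eqref{eq:point} gives $D(m,T)\in\G_{m,n}$. The case of real
weights follows because $D(m,T)$ depends continuously on the weights and
$\G_{m,n}$ is closed.
\end{proof}

\begin{example}
Let $m=3$ and $n=5$. Join the root $r$ to the leaves $4,5$ and to a node $v$,
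join $v$ to the leaf $3$ and to a node $v'$, and join $v'$ to the leaves $1,2$.
Number each pendant edge by its leaf, and give the edges $rv$ and $vv'$ the
numbers $6$ and $7$. Then
\[
X=\begin{pmatrix}
g_6g_7g_1u_1 & g_6g_7g_2u_2 & g_6g_3u_3 & g_4u_4 & g_5u_5
\end{pmatrix}.
\]
For $\sigma=\{1,2,3\}$ we have $E_\sigma=\{1,2,3,7\}$. In the proof of (b) we may
take
\[
g_2=\diag(1,z_2,z_2^{-1}),\qquad g_3=\diag(z_3^{-1},1,z_3),
\]
and $g_e=\diag(z_e,1,z_e^{-1})$ for the other edges. This gives
\[
X_\sigma=\diag(z_6z_7z_1,\ z_2,\ z_6^{-1}z_3),\qquad P_\sigma=z_1z_2z_3z_7.
\]
The cancellation of $z_6$ shows the purpose of the entry $z_e^{-1}$: it removes
the edges between the root and the subtree spanned by $\sigma$. In Cools's matrix
these edges are removed by a row of ones, which in turn calls for a row of
squares~\cite[Remark 4.3]{Cools}.
\end{example}

\section{Acknowledgements.}

Besides the debt to Manon described in the introduction, two devices are borrowed
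from Cools~\cite{Cools}: accumulating generic data along the paths from a root
(there by addition), and passing from rational to real weights by closedness.
Products of generic constant matrices and diagonal powers of $t$ are a standard
way to produce configurations in an affine building. For the relation between
such configurations and valuations of minors, which is not used here, see
Le~\cite{Le} and Early and Lam~\cite{EL}.

\end{document}
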